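\documentclass[twoside]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=3cm,top=2cm,bottom=3.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[unicode=true]{hyperref}
\usepackage[capitalise]{cleveref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\ri}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\solid}{{\scalebox{0.5}{$\square$}}}
\newcommand{\Perfd}{\mathrm{Perfd}}
\newcommand{\Aff}{\mathrm{Perfd}^{\mathrm{aff}}}
\newcommand{\Cat}{\mathcal Cat_\infty}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dimtrg}{\mathrm{dim.trg}}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\hP}{\hat P}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tot}{Tot}
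\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\RZ}{RZ}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\title{A short proof of $v$-descent for solid sheaves on perfectoid spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the $v$-descent theorem of Ansch\"utz and Mann for solid almost $\ri^+$-modules on perfectoid spaces. It rests on a uniform descendability bound coming from the cohomological dimension of the underlying topological space, and it uses neither nuclear sheaves nor Mann's descent theorem modulo a pseudo-uniformizer.
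\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$ and write $\Perfd$ for the $v$-site of perfectoid spaces over $\Z_p$. To an affinoid perfectoid space $\Spa(A,A^+)$, Ansch\"utz and Mann attach an $\infty$-category $\D^a_{\hat\solid}(A^+)$. One obtains it from the category of solid $A^+$-modules by completing the compact generators along a pseudo-uniformizer $\pi$ and then passing to almost modules. We give a new proof of their main result \cite[Theorem 1.1]{AM}:

\begin{theorem}[{\cref{prop:cd}, \cref{thm:main}}]\label{thm:intro}
Let $\mathcal B$ be the category of affinoid perfectoid spaces whose tilt has a map of finite $\dimtrg$ to a totally disconnected space. The functor $\Spa(A,A^+)\mapsto\D^a_{\hat\solid}(A^+)$ on $\mathcal B^\op$ extends uniquely to a hypercomplete $v$-sheaf of $\infty$-categories
\[
\Perfd^\op\to\Cat,\qquad X\mapsto\D^a_{\hat\solid}(\ri_X^+).
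\]
\end{theorem}

The proof in \cite{AM} first constructs the sheaf on totally disconnected spaces. To compute it on $\mathcal B$, it combines three further ingredients: Mann's descent theorem modulo $\pi$ \cite[Theorem 3.5.21]{Mann}, a descent theorem for relative compactifications, and a theory of nuclear sheaves on diamonds. We need none of these. All spaces in $\mathcal B$, totally disconnected or not, are handled by the following statement about the categories $\D^a_{\hat\solid}(A^+)$ themselves. The index of a map measures its descendability (see \cref{def:index}).

\begin{theorem}[{\cref{thm:cech}}]\label{thm:intro-cech}
Let $X$ be affinoid perfectoid. Suppose that the topological space $|V|$ has cohomological dimension $\le c$ for every affinoid $V$ \'etale over $X$. Then every affinoid $v$-cover $Y\to X$ is a cofiltered limit of maps of index $\le2(c+1)^2$, and $\D^a_{\hat\solid}$ satisfies descent along $Y\to X$.
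\end{theorem}

Here is the outline. In \cref{sec:matrices} we observe that $\D_{\hat\solid}(A^+)$ is the module category of an explicit category of infinite matrices. These matrices form almost acyclic sheaves on $|X|$, by a computation on $\mathbb P^1$. Consequently an open cover of $X$ has index $\le c+1$, however many members it has, because the obstruction lies in $H^{c+1}(|X|,-)$. Finite \'etale covers have index $\le2$ by the trace. An arbitrary $v$-cover is a cofiltered limit of rational subsets of balls, and each of these acquires a section after an open, a finite \'etale and another open cover. This gives the bound in \cref{thm:intro-cech}. In \cref{sec:index} we show that such a uniform bound implies descent, and \cref{sec:covers} carries out the geometry. The condition on $\dimtrg$ enters only through a topological estimate (\cref{prop:cd}), which gives $c=2\dimtrg+1$. In \cref{sec:sheaf} a bound on Tor dimension takes us from \v Cech descent to hyperdescent.

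Several of the ideas have earlier sources. Descendability and its index are due to Mathew \cite[\S3]{Mathew} and Bhatt--Scholze \cite[\S11]{BS}. Its formulation by endofunctors, the passage through $\omega_1$-filtered colimits, and the use of Tor dimension for hyperdescent come from \cite[\S\S2.6, 2.7, 3.1]{Mann}. That complete generators allow one to lift descendability from the reductions is the insight of \cite[\S2.3]{AM}, and the presentation of completed sums in \cref{lem:complete} follows \cite[\S2.2]{AM}. The approximation of $v$-covers by subsets of balls goes back to \cite[\S9]{Sch}; see also \cite{MW} and, for perfect complexes, \cite{LNRZ}. The principle that cohomological dimension bounds nilpotence appears in \cite{CM}. Closest to our approach is \cite[\S4.4]{ABLRS} (see also \cite[\S6]{Aoki2}), where finite dimensionality of Berkovich spectra produces descendable covers of separable perfectoid rings. This yields a version of the descent theorem for light solid sheaves on partially proper spaces. Our contribution is to run such an argument on the adic space itself, with the sheaf of matrices as coefficients, so that it applies to arbitrary $A^+$ and without countability assumptions.

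From \cite{AM} we use only the definition of $\D^a_{\hat\solid}(A^+)$. From the theory of solid modules we use only the basic facts recalled in \cref{sec:discrete,sec:perfectoid}.

\subsection{Notations and conventions}

As in \cite{AM}, we work below a cut-off cardinal $\kappa$ as in \cite[\S4]{Sch}; in particular $\kappa$ has uncountable cofinality. The letters $I,J$ denote sets of cardinality $<\kappa$. Gradings are homological, and $\Hom$ is the mapping spectrum. We write $M/\pi$ for the cofiber of $\pi$ on $M$, and call $M$ \emph{complete} if $M=\varprojlim_nM/\pi^n$.

We write $\Aff$ for the category of affinoid perfectoid spaces and put $R_X:=\ri^+(X)$. \emph{All perfectoid spaces are affinoid unless stated otherwise.} Once a base $X$ is fixed, we choose a pseudo-uniformizer $\pi=(\pi^\flat)^\sharp$ dividing $p$ and use it for all $Y$ over $X$. Thus $R_Y/\pi=R_{Y^\flat}/\pi^\flat$. Almost mathematics refers to the ideal $\mm=\bigcup_n\pi^{1/p^n}R_X$. Cofiltered limits $Y=\varprojlim Y_i$ exist in $\Aff$ and satisfy $R_Y/\pi=\varinjlim R_{Y_i}/\pi$ \cite[Proposition 6.5]{Sch}. A \emph{rational cover} of $X$ is a surjection $U_1\sqcup\dots\sqcup U_r\to X$ with all $U_i\subseteq X$ rational. Finally, $\cd T$ is the cohomological dimension of a topological space $T$ for abelian sheaves.

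\section{\texorpdfstring{$\D_{\hat\solid}(A^+)$}{D(A+)} in terms of matrices}\label{sec:matrices}

In this section we make $\D_{\hat\solid}(A^+)$ explicit. We then prove the two properties on which descent rests: base change and acyclicity.

\subsection{Discrete rings}\label{sec:discrete}

\begin{definition}
For an ordinary commutative ring $R$ put
\[
\Lambda_{IJ}(R):=\varinjlim_{R_0\subseteq R}\ \prod_I\bigoplus_JR_0,
\]
where $R_0$ runs through the finitely generated subrings. This is the set of $I\times J$ matrices with finitely many nonzero entries in each row and with all entries in one finitely generated subring.
\end{definition}

Since finitely generated rings are finitely presented, $\Lambda_{IJ}$ commutes with filtered colimits of rings. Moreover
\begin{equation}\label{eq:integral}
\Lambda_{IJ}(S)=\Lambda_{IJ}(R)\otimes_RS\qquad\text{if $R\to S$ is integral.}
\end{equation}
Indeed, by passing to colimits we may assume that $R\to S$ is a finite map of finitely generated rings, and then $-\otimes_RS$ commutes with products.

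For a discrete animated ring $R$ let $\D_\solid(R)$ be the category of modules over the analytic ring $(R,R)_\solid$. We use the following foundational facts, for which see \cite[\S3]{And} and \cite[\S2.9]{Mann}.
\begin{enumerate}[(S1)]
\item If $R$ is an ordinary ring, $\D_\solid(R)$ is generated by the compact projective objects $P_I(R)$ obtained by base change from $\prod_I\Z$. One has $\Hom(P_J(R),P_I(R))=\Lambda_{IJ}(R)$, and composition is matrix multiplication.
\item Pullback and pushforward on $\D_\solid$ satisfy base change for pushouts of discrete animated rings \cite[Proposition 2.9.7.(ii)]{Mann}.
\item If $h\colon R\to S$ is integral on $\pi_0$, then $h_*h^*M=M\otimes_RS$.
\end{enumerate}

\subsection{Perfectoid rings}\label{sec:perfectoid}

Let $X=\Spa(A,A^+)$. The category of modules over $(A^+,A^+)_\solid$ is generated by the compact base changes $P_I$ of $\prod_I\Z$, and $P_I/\pi^n=P_I(A^+/\pi^n)$. By definition \cite[\S2.2]{AM}, $\D_{\hat\solid}(A^+)$ is the Ind-category of the thick subcategory generated by the completions $\hP_I$. Its pullback functors are induced by completed base change. By (S1),
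\[
\Hom(\hP_J,\hP_I)=\varprojlim_n\Lambda_{IJ}(A^+/\pi^n)=:\hL_{IJ}(X).
\]
The transition maps are surjective, so this sits in degree $0$. It is the completion of the $\pi$-torsion free module $\Lambda_{IJ}(A^+)$. Hence the $\hP_I$ span an ordinary additive category $\mathcal P_X$, and
\[
\D(X):=\D_{\hat\solid}(A^+)=\{\text{additive functors }\mathcal P_X^\op\to\Sp\},\qquad M(J):=\Hom(\hP_J,M).
\]
We use the same notation $M(J)$ in $\D_\solid(R)$. The following properties can be read off from this description.
\begin{enumerate}[(a)]
\item Limits, colimits and truncations are computed on the spectra $M(J)$. Colimit-preserving functors from $\D(X)$ to a presentable stable category are the same as additive functors on $\mathcal P_X$.
\item For $f\colon Y\to X$, the functor $f^*$ preserves the $\hP_I$ and is right $t$-exact. Its right adjoint $f_*$ is restriction along $\mathcal P_X\to\mathcal P_Y$. It is $t$-exact and conservative, and preserves limits and colimits. The functor $T_f:=f_*f^*$ is determined by $T_f(\hP_I)(J)=\hL_{IJ}(Y)$.
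\item Reducing matrices modulo $\pi$ gives $\rho^*\colon\D(X)\to\D_\solid(A^+/\pi)$. Its right adjoint $\rho_*$ is $t$-exact and conservative, and $\rho_*\rho^*M=M/\pi$, as one sees on generators. It follows that $\rho^*$ commutes with $f_*$ as well as with $f^*$.
\end{enumerate}

The almost category $\D^a(X):=\D^a_{\hat\solid}(A^+)$ is the quotient of $\D(X)$ by the almost zero objects. We identify it with the full subcategory of those $M$ with $\mm\otimes M=M$. The quotient functor is then $\mm\otimes-$. It preserves limits and colimits and is right adjoint to the inclusion. Both $f^*$ and $f_*$ commute with $\mm\otimes-$, so they restrict to an adjunction on almost categories. We stress that $\D^a(X)$ always denotes this category of modules, not a sheafification.

An object of $\D(X)$ is complete if and only if its homotopy objects are. Complete objects are stable under limits and $\omega_1$-filtered colimits. A complete object $M$ is almost zero (resp.\ lies in $\D_{\le n}$) as soon as $M/\pi$ has this property.

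\begin{lemma}\label{lem:limits}
Let $f\colon Y\to X$ be a cofiltered limit of maps $f_i\colon Y_i\to X$. Then $\varinjlim T_{f_i}\to T_f$ is an isomorphism modulo $\pi$. If the system is $\omega_1$-cofiltered, it is an isomorphism.
\end{lemma}
\begin{proof}
On generators the map is $\varinjlim\hL_{IJ}(Y_i)\to\hL_{IJ}(Y)$. Modulo $\pi$ it is bijective, because $\Lambda_{IJ}$ commutes with filtered colimits. In the $\omega_1$-cofiltered case both sides are complete.
\end{proof}

\begin{lemma}\label{lem:complete}
For every $f\colon Y\to X$, the functor $f^*$ sends complete objects of $\D_{\ge n}(X)$ to complete objects.
\end{lemma}
\begin{proof}
A connective complete $M$ receives a $\pi_0$-surjection from a completed sum $F=\widehat{\bigoplus}_\alpha\hP_{I_\alpha}$, and the fiber is again connective and complete. Iterating, we approximate $M$ in any range of degrees by a finite extension of shifts of such sums. As $f^*$ is right $t$-exact, it suffices to treat $M=F$.

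The group $F(J)$ consists of the families $x_\alpha\in\hL_{I_\alpha J}(X)$ that tend to zero. Let $w$ run through the functions $\alpha\mapsto w(\alpha)\in\N\cup\{\infty\}$ for which all sets $\{w\le n\}$, $n\in\N$, are finite. Put $I_w:=\bigsqcup_{w(\alpha)<\infty}I_\alpha$. Multiplying the $\alpha$-th block of a matrix by $\pi^{w(\alpha)}$ defines an injection $\hP_{I_w}\to F$. These injections form a directed system, whose transition maps are given by powers of $\pi$.

Every element of $F(J)$ has the form $(\pi^{2w(\alpha)}y_\alpha)$ for some $w$. The blocks $\pi^{w(\alpha)}y_\alpha$ form an element of $\hL_{I_wJ}(X)$, since only finitely many are nonzero modulo each $\pi^n$. Hence $F=\varinjlim_w\hP_{I_w}$. The same formula holds over $Y$, so $f^*F$ is the corresponding completed sum over $Y$.
\end{proof}

\subsection{Base change and acyclicity}

Both properties are checked modulo $\pi$, where we can tilt and use the following standard observation.

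\begin{lemma}\label{lem:perfect}
Let $X$ have characteristic $p$, let $S$ be a perfect $R_X$-algebra, and let $\widetilde S$ be the integral closure of the image of $S$ in $S[1/\pi]$. Then $S\to\widetilde S$ is an almost isomorphism. The completion of $\widetilde S$ is $R_Y$, where $Y\to X$ represents $W\mapsto\Hom_{R_X\text{-}\mathrm{alg}}(S,R_W)$.
\end{lemma}
\begin{proof}
If $\pi^Ns=0$ in $S$, taking roots gives $\pi^{N/p^k}s=0$ for all $k$. So the kernel is almost zero, and we may assume $S\subseteq\widetilde S$. For $b\in\widetilde S$, the finite $S$-module $S[b]$ lies in some $\pi^{-N}S$. Thus $\pi^Nb^{p^k}\in S$, and hence $\pi^{N/p^k}b\in S$, for all $k$. For the last claim, note that the completion of $\widetilde S$ is perfect, and that it is integrally closed in the ring obtained from it by inverting $\pi$. The universal property holds because each $R_W$ is complete and integrally closed in $R_W[1/\pi]$.
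\end{proof}

\begin{proposition}\label{prop:bc}
Let $f\colon Y\to X$ and $g\colon X'\to X$ be maps, and let $f'\colon Y'\to X'$ and $g'\colon Y'\to Y$ be the projections from $Y'=Y\times_XX'$. Then $f^*g_*\to g'_*f'^*$ is an isomorphism of functors $\D^a(X')\to\D^a(Y)$.
\end{proposition}
\begin{proof}
It suffices to see that the map is an almost isomorphism on each $\hP_I\in\D(X')$. Both values are complete by \cref{lem:complete}, so we may apply $\rho^*$. By (S2) and (S3) it is then enough to know that
\[
R_Y/\pi\otimes^L_{R_X/\pi}R_{X'}/\pi\to R_{Y'}/\pi
\]
is an almost isomorphism which is integral on $\pi_0$. For this we may tilt. Then $R_Y\otimes^L_{R_X}R_{X'}$ is an ordinary perfect ring \cite[Lemma 3.16]{BS}, and \cref{lem:perfect} applies to it.
\end{proof}

\begin{proposition}\label{prop:acyclic}
The presheaf $U\mapsto\mm\otimes\hL_{IJ}(U)$ on rational subsets of $X$ defines a sheaf $\mathcal L_{IJ}$ on $|X|$, and $R\Gamma(U,\mathcal L_{IJ})=\mm\otimes\hL_{IJ}(U)$ for all rational $U$.
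\end{proposition}
\begin{proof}
By Tate's reduction \cite[Proposition 2.4.21]{KL}, a presheaf on rational subsets is an acyclic sheaf once its augmented \v Cech complex is exact for every simple Laurent cover of every rational subset. We apply this on $|X^\flat|=|X|$. So we must show that the augmented \v Cech complex of $\hL_{IJ}$ is almost exact for a simple Laurent cover of $X^\flat$. Its terms are complete and $\pi$-torsion free, so this can be checked modulo $\pi$. Hence we may assume $X=X^\flat$.

Put $R=R_X$ and write the cover as $\{|g|\le|\varpi|\}\cup\{|g|\ge|\varpi|\}$, with $g\in R$ and $\varpi=\pi^N$. The sequence
\begin{equation}\label{eq:P1}
0\to R\to\frac{R[t]}{(\varpi t-g)}\oplus\frac{R[t^{-1}]}{(\varpi-gt^{-1})}\to\frac{R[t^{\pm1}]}{(\varpi t-g)}\to0
\end{equation}
is exact. Indeed, its last two terms form the \v Cech complex of the cokernel of the injection $\varpi t-g\colon\ri(-1)\to\ri$ on $\mathbb P^1_R$. The same holds for every finitely generated subring of $R$ containing $g$ and $\varpi$. For such a subring, $\Lambda_{IJ}=\prod_I\bigoplus_J$ on all rings in the sequence. Passing to the colimit, we see that \eqref{eq:P1} stays exact when we apply $\Lambda_{IJ}$ to each ring.

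Taking the colimit along Frobenius, we may replace the three quotient rings by their perfections $S$. By \cref{lem:perfect} and \eqref{eq:integral}, the sequence remains almost exact when each $S$ is replaced by $\widetilde S$. By the universal property in \cref{lem:perfect}, the reduction of this sequence modulo $\pi$ is the complex we had to consider.
\end{proof}

\section{Descendable maps}\label{sec:index}

This section is formal. We define the index of a map and show that descent holds along any cofiltered limit of maps of bounded index.

\subsection{The index}

Let $\mathcal E(X)$ be the stable category of colimit-preserving endofunctors of $\D^a(X)$. We write composition as a product and regard $T_f$ as an object of $\mathcal E(X)$.

\begin{definition}\label{def:index}
For $f\colon Y\to X$ put $K_f:=\fib(\id\to T_f)$, with its map $a_f\colon K_f\to\id$. The \emph{index} $\ind(f)\in\N\cup\{\infty\}$ is the least $n$ for which $a_f^n\colon K_f^n\to\id$ is null in $\mathcal E(X)$.
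\end{definition}

The cofiber $Q_f^{(n)}$ of $a_f^n$ has a filtration with graded pieces $K_f^jT_f$, $0\le j<n$. It has another one with graded pieces $T_fK_f^j$. If $\ind(f)\le n$, then $\id\to Q_f^{(n)}$ has a retraction.

\begin{lemma}\label{lem:index}
Let $f\colon Y\to X$ and $g\colon Y'\to Y$ be maps.
\begin{enumerate}[(i)]
\item We have $\ind(f)\le n$ if and only if $\id$ is a retract of a functor filtered with $n$ graded pieces of the form $f_*G$, where $G\colon\D^a(X)\to\D^a(Y)$ preserves colimits.
\item We have $\ind(f)\le\ind(fg)$. If $f$ and $g$ have finite index, then $\ind(fg)\le\ind(f)\ind(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Say that $a_f^r$ \emph{kills} $F\in\mathcal E(X)$ if $K_f^rF\to F$ is null. This property passes to retracts. Let $F'\to F\to F''$ be a fiber sequence such that $a_f^r$ kills $F'$ and $a_f^s$ kills $F''$. Then $K_f^sF\to F$ lifts to $F'$. By naturality $K_f^{r+s}F\to F$ factors through $K_f^rF'\to F'$, so $a_f^{r+s}$ kills $F$. Finally $a_f$ kills $f_*G$, because $f_*\to T_ff_*$ has a retraction. This proves the ``if'' part of (i). For the converse take $Q_f^{(n)}$.

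The first inequality in (ii) follows from (i). For the second, apply (i) to $g$ and write $f_*G=f_*\circ\id\circ\, G$. We find that $a_{fg}^{\ind(g)}$ kills every $f_*G$. Now apply (i) to $f$.
\end{proof}

The next lemma is the point of completing the generators.

\begin{lemma}\label{lem:sequential}
Let $f\colon Y\to X$ be a map, and let $K_0\to K_1\to\dots\to K_f$ be a diagram in $\mathcal E(X)$ such that $\varinjlim K_i\to K_f$ is an isomorphism modulo $\pi$. If all composites $K_i^n\to K_f^n\to\id$ are null, then $\ind(f)\le2n$.
\end{lemma}
\begin{proof}
Suppose that $\pi$ acts invertibly on all values of $C\in\mathcal E(X)$. Then $\Hom(C,\id)=0$. Indeed, by restriction to $\mathcal P_X$ this spectrum is a limit of spectra $\Hom(N,\mm\otimes\hP_I)=\Hom_{\D(X)}(N,\hP_I)$, with $N$ a value of $C$. These vanish because $\hP_I$ is complete.

The functor $K_f$ preserves isomorphisms modulo $\pi$. So $\varinjlim_iK_i^r\to K_f^r$ is an isomorphism modulo $\pi$ for every $r$, and therefore
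\[
\Hom(K_f^r,\id)=\varprojlim_i\Hom(K_i^r,\id).
\]
By assumption $a_f^n$ lies in the subgroup $\varprojlim^1_i\pi_1\Hom(K_i^n,\id)$ of the Milnor sequence. We obtain $a_f^{2n}$ from $a_f^n$ by precomposing with $K_f^{2n}\to K_f^n$. This map is compatible with the maps $K_i^{2n}\to K_i^n$, each of which is null. So it induces zero on $\varprojlim^1$, and $a_f^{2n}=0$.
\end{proof}

\subsection{Descent}

We say that $\D^a$ \emph{descends along} $Y\to X$ if $\D^a(X)\to\varprojlim_\Delta\D^a(Y_\bullet)$ is an equivalence, where $Y_\bullet$ is the \v Cech nerve.

\begin{proposition}\label{prop:descent}
Let $f\colon Y\to X$ be a cofiltered limit of maps $f_i\colon Y_i\to X$ of index $\le n$. Then $\D^a$ descends along $f$.
\end{proposition}
\begin{proof}
We may assume that the indices form a directed set. For a countable directed subset $\sigma$, let $f_\sigma$ be the limit of the $f_i$ with $i\in\sigma$. It is a sequential limit, so $\ind(f_\sigma)\le2n$ by \cref{lem:limits,lem:sequential}. The $\sigma$ form an $\omega_1$-directed set, so $T_f=\varinjlim_\sigma T_{f_\sigma}$ by \cref{lem:limits}. Put $Q:=Q_f^{(2n)}$ and $Q_\sigma:=Q_{f_\sigma}^{(2n)}$. We conclude:
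\begin{itemize}
\item[($*$)] The map $\id\to Q$ is the filtered colimit of the split monomorphisms $\id\to Q_\sigma$, and $Q$ is a finite extension of functors that factor through $f^*$.
\end{itemize}

By \cref{prop:bc} and the Barr--Beck descent criterion \cite[Corollary 4.7.5.3]{HA}, it suffices to show that $f^*$ is conservative and preserves totalizations of $f^*$-split cosimplicial objects. If $f^*M=0$ then $QM=0$. By ($*$) the map $\pi_*M\to\pi_*QM$ is injective, so $M=0$.

Now let $M^\bullet$ be an $f^*$-split cosimplicial object of $\D^a(X)$. Then $QM^\bullet$ is a finite extension of split cosimplicial objects, so the tower $(\Tot_rQM^\bullet)_r$ is constant as a pro-object \cite[\S3]{Mathew}. Fix $k\in\Z$ and a colimit-preserving functor $G\colon\D(X)\to\Sp$. Consider the towers of abelian groups
\[
A_r:=\pi_k\Tot_rG(M^\bullet),\qquad B_r:=\pi_k\Tot_rG(QM^\bullet).
\]
The tower $B$ is pro-constant. Hence it is Mittag-Leffler, and $\varprojlim B\to B_{r_0}$ is injective for some $r_0$. By ($*$), $A\to B$ is a filtered colimit of split injections of towers $A\to B^\sigma$, so $A$ inherits both properties. For the second this is clear. For the first, suppose that an element of $A_r$ lifts to $B_s$. Then it lifts to some $B_s^\sigma$, and the retraction lifts it to $A_s$.

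It follows that $\pi_k\Tot G(M^\bullet)=\varprojlim A$. If $G=\bigoplus_\lambda G_\lambda$, then $A=\bigoplus_\lambda A^\lambda$, and the injectivity of $\varprojlim A\to A_{r_0}$ forces $\varprojlim A=\bigoplus_\lambda\varprojlim A^\lambda$. Thus the exact functor $G\mapsto\Tot G(M^\bullet)$ preserves direct sums. Form $\Tot M^\bullet$ in $\D(X)$ and consider the map
\[
G(\Tot M^\bullet)\to\Tot G(M^\bullet).
\]
It is an isomorphism for the evaluation functors $M\mapsto M(J)$. These generate the category of all $G$, that is, of additive functors $\mathcal P_X\to\Sp$, under colimits and shifts. So it is an isomorphism for every $G$. Taking $G(M)=(\mm\otimes M)(J)$ shows that $\Tot M^\bullet$ lies in $\D^a(X)$. Taking $G(M)=(f^*M)(J)$ shows that $f^*$ preserves it.
\end{proof}

\section{Covers of perfectoid spaces}\label{sec:covers}

We now bound the index of covers. We begin with rational and finite \'etale covers, reduce $v$-covers to these, and finally estimate the cohomological dimension that appears in the bound.

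\subsection{\'Etale covers}

\begin{proposition}\label{prop:open}
Let $f\colon U_1\sqcup\dots\sqcup U_r\to X$ be a rational cover. Then $\ind(f)\le\min(r,\cd|X|+1)$.
\end{proposition}
\begin{proof}
Let $C$ be a complex of abelian sheaves on $|X|$. The sheaves $\mathcal L_{IJ}$ are functorial in $\hP_I,\hP_J\in\mathcal P_X$. So the formula
\[
\Phi(C)(\hP_I)(J):=\RHom(C,\mathcal L_{IJ})
\]
defines a colimit-preserving endofunctor of $\D(X)$, and hence, after applying $\mm\otimes-$, an object $\Phi(C)\in\mathcal E(X)$. The contravariant functor $\Phi$ on the derived category is exact. For a rational subset $j\colon U\to X$, \cref{prop:acyclic} gives $\Phi(j_!\Z)=T_j$. In particular $\Phi(\Z)=\id$, and $\Phi(j_!\Z)$ has the form $f_*G$ whenever $U$ is contained in some $U_i$.

Let $C_\bullet\to\Z$ be the alternating \v Cech resolution. It has $r$ terms, and each is a finite sum of sheaves $j_!\Z$ of the kind just considered. So $\ind(f)\le r$ by \cref{lem:index}(i). Now let $c=\cd|X|$ be finite. The cofiber of
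\[
[C_c\to\dots\to C_0]\to\Z
\]
is $\mathcal H[c+1]$ for a single sheaf $\mathcal H$. Since $H^{c+1}(|X|,\mathcal H)=0$, the map has a section in the derived category. Applying $\Phi$ and \cref{lem:index}(i) gives $\ind(f)\le c+1$.
\end{proof}

\begin{proposition}\label{prop:fet}
A surjective finite \'etale map $f\colon Y\to X$ has index $\le2$.
\end{proposition}
\begin{proof}
The ring $R_Y$ is integral over $R_X$. By almost purity \cite[Theorem 6.1]{Sch}, the image of $\tr\colon R_Y\to R_X$ contains $\mm$. Choose $b_i\in R_Y$ with $\tr(b_i)=\pi^{1/p^i}$. By \eqref{eq:integral}, applying $y\mapsto\tr(b_iy)$ to all entries gives maps $\hL_{IJ}(Y)\to\hL_{IJ}(X)$, which are functorial on $\mathcal P_X$. They define a map $T_f\to\id$ whose composite with $\id\to T_f$ is $\pi^{1/p^i}$. Hence $\pi^{1/p^i}a_f=0$. Now write $K_f=\mm\otimes K_f=\varinjlim K_i$, where $K_i=K_f$ maps to $K_f$ by $\pi^{1/p^i}$, and apply \cref{lem:sequential} with $n=1$.
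\end{proof}

\subsection{\texorpdfstring{$v$}{v}-covers}

\begin{definition}
We call $X\in\Aff$ \emph{topologically bounded} (by $c\in\N$) if $\cd|V|\le c$ for all $V\in\Aff$ that are \'etale over $X$.
\end{definition}

\begin{theorem}\label{thm:cech}
Let $Y\to X$ be a $v$-cover in $\Aff$.
\begin{enumerate}[(i)]
\item It is a cofiltered limit of $v$-covers $Y_i\to X$ of finite index.
\item If $X$ is topologically bounded by $c$, the $Y_i\to X$ can be taken of index $\le2(c+1)^2$, and $\D^a$ descends along $Y\to X$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose the $Y_i$ as in \cref{lem:approx} below. \cref{lem:index}(ii) and \cref{prop:open,prop:fet} show that $Y_i\to X$ has finite index, which is at most $(c+1)\cdot2\cdot(c+1)$ in case (ii). Descent follows from \cref{prop:descent}.
\end{proof}

It remains to supply the approximation, which does not involve modules.

\begin{lemma}\label{lem:approx}
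Every $v$-cover $Y\to X$ is a cofiltered limit of $v$-covers $Y_i\to X$ with the following property. There are a rational cover $X_1\to X$, a surjective finite \'etale map $X_2\to X_1$, a rational cover $X_3\to X_2$, and an $X$-morphism $X_3\to Y_i$.
\end{lemma}
\begin{proof}
By tilting we may assume that $X=\Spa(A,A^+)$ and $Y=\Spa(B,B^+)$ have characteristic $p$. Consider the pairs $i=(E,\Psi)$, where $E\subseteq B^+$ is finite and $\Psi$ is a finite set of polynomials $\psi\in A[t_e:e\in E]$ whose value at $t_e=e$ lies in $B^+$. These pairs form a directed set. Let $Y_i$ be the rational subset of the perfectoid ball over $X$ defined by
\begin{equation}\label{eq:system}
|t_e|\le1\quad(e\in E),\qquad|\psi(t)|\le1\quad(\psi\in\Psi).
\end{equation}
There are compatible maps $Y\to Y_i$, so $Y_i\to X$ is surjective.

An $X$-morphism $W\to\varprojlim Y_i$ is an $A$-algebra map $A[t_e:e\in B^+]\to\ri(W)$ that sends the preimage of $B^+$ into $R_W$. Let $\psi$ lie in the kernel of the surjection $A[t_e:e\in B^+]\to B$. Then all $\pi^{-n}\psi$ are sent into $R_W$, so $\psi$ is sent to zero. Such a map is therefore the same as a map $(B,B^+)\to(\ri(W),R_W)$ over $A$. This proves $Y=\varprojlim Y_i$.

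Fix $i$ and $x\in X$. Let $k(x)$ be the residue field of $\ri_{X,x}$, a perfect field with a nontrivial valuation. As $Y_i\to X$ is surjective, \eqref{eq:system} has a solution in some valued field extension of $k(x)$. By Robinson's theorem \cite{Rob}, an algebraically closed, nontrivially valued field is existentially closed in each of its valued field extensions. So there is a solution in a finite Galois extension $k'$ of $k(x)$, for some extension of the valuation. All extensions of the valuation to $k'$ are conjugate, so for each of them there is a solution in $k'$.

Write $k'=k(x)[s]/(h)$ with $h$ monic. Lift $h$ to a monic polynomial with invertible discriminant over a rational neighbourhood $U$ of $x$. It defines a surjective finite \'etale map $V\to U$. A point $x'\in V$ over $x$ induces an extension of the valuation to $k'$. A solution for this extension lifts to functions near $x'$, and these satisfy \eqref{eq:system} on a rational neighbourhood of $x'$. That neighbourhood maps to $Y_i$ over $X$. The finite map $V\to U$ is closed, so after shrinking $U$ around $x$ these neighbourhoods cover $V$. We conclude by quasi-compactness of $V$ and $X$.
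\end{proof}

\subsection{Cohomological dimension}

We use three facts about a spectral space $T$.
\begin{enumerate}[(T1)]
\item We have $\cd T\le\dim T$ (Scheiderer; see \cite[Tag 0A3G]{Stacks}).
\item Cohomology commutes with cofiltered limits of spectral spaces \cite[Tag 0A37]{Stacks}. In particular $\cd\varprojlim T_i\le\sup\cd T_i$.
\item Let $q\colon T\to B$ be a continuous map to a compact Hausdorff space. Then $(Rq_*\mathcal F)_b=R\Gamma(q^{-1}(b),\mathcal F)$, and hence $\cd T\le\cd B+\sup_b\cd q^{-1}(b)$.
\end{enumerate}
The third follows from the second, applied to the preimages of the closed neighbourhoods of $b$.

For a field $l$ and a subring $S$, let $\RZ(l,S)$ be the spectral space of valuation rings of $l$ containing $S$.

\begin{lemma}\label{lem:RZ}
Let $l/k$ be a field extension of transcendence degree $\le d$, and let $S\subseteq l$ be a subring containing a valuation ring $\mathfrak o$ of $k$. Then $\cd\RZ(l,S)\le d+1$. If $\mathfrak o=k$, then $\dim\RZ(l,S)\le d$.
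\end{lemma}
\begin{proof}
Let $O_0\subsetneq\dots\subsetneq O_m$ be valuation rings of $l$ with the same intersection with $k$. They correspond to convex subgroups $0=H_0\subsetneq\dots\subsetneq H_m$ of the value group $\Gamma$ of $O_0$, and $H_m$ meets the value group $\Gamma_k$ of $O_0\cap k$ trivially. The rational rank of $\Gamma/\Gamma_k$ is at most $d$, so $m\le d$. Thus the fibers of $\RZ(l,S)\to\RZ(k,\mathfrak o)$ have dimension $\le d$. This proves the second claim.

The field $l$ is the filtered union of those finitely generated subfields $l'$ that have transcendence degree $\le d$ over $l'\cap k$, and $\RZ(l,S)=\varprojlim\RZ(l',S\cap l')$. By (T2) we may assume that $l$ is finitely generated. Then $\mathfrak o$ has finite rank, so $\RZ(k,\mathfrak o)$ is a finite chain. Taking preimages of its open subsets, we get quasi-compact opens
\[
\varnothing=T_{-1}\subseteq T_0\subseteq\dots\subseteq T_r=\RZ(l,S)\qquad\text{with }\dim(T_i\setminus T_{i-1})\le d.
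\]

Let $j\colon T_{i-1}\to T_i$ be the inclusion. By (T2), the stalk of $Rj_*$ at a point is the cohomology of the space of its generalizations in $T_{i-1}$. This spectral space is totally ordered by specialization, so it is empty or has a point whose only neighbourhood is the whole space. Hence $Rj_*=j_*$. For a sheaf $\mathcal F$ on $T_i$, the fiber of $\mathcal F\to Rj_*j^*\mathcal F$ therefore sits in cohomological degrees $0,1$, and it is supported on $T_i\setminus T_{i-1}$. By (T1), $H^n(T_i,\mathcal F)\to H^n(T_{i-1},\mathcal F)$ is injective for $n>d+1$. We conclude by induction on $i$.
\end{proof}

\begin{proposition}\label{prop:cd}
Suppose that $X^\flat$ has a map of $\dimtrg\le d$ to a totally disconnected space $Z$. Then $X$ is topologically bounded by $2d+1$.
\end{proposition}
\begin{proof}
The hypothesis passes to spaces \'etale over $X$, so it suffices to bound $\cd|X|$. We may assume $X=X^\flat$. Profinite sets have cohomological dimension $0$, so by (T3) for $|X|\to\pi_0(Z)$ we may assume that $Z$ is connected. Then $Z=\Spa(K,K^+)$ for a perfectoid field $K$ \cite[Lemma 7.3]{Sch}. Let $k$ be the residue field of $\ri_K$.

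For a rank one point $x\in X$, let $l_x$ be the residue field of its valuation ring. By the definition of $\dimtrg$ \cite[\S21]{Sch}, the completed residue field of $X$ at $x$ embeds into a valued field with a dense subfield of transcendence degree $\le d$ over a completed algebraic closure of $K$. Hence $l_x/k$ has transcendence degree $\le d$.

Let $q\colon|X|\to B$ be the continuous map to the Berkovich spectrum, which sends a point to its rank one generalization \cite[\S13]{Sch}. The fiber over $x$ is $\RZ(l_x,S_x)$, where $S_x$ is the image of $R_X$. It contains the image of $K^+$, which is a valuation ring of $k$. By \cref{lem:RZ} all fibers of $q$ have $\cd\le d+1$. By (T3) it remains to show that $\cd B\le d$.

Let $T\subseteq|X|$ be the spectral subspace on which $|a|\le1$ for all $a\in\ri_K$. The fiber of $q_T:=q|_T$ over $x$ is $\RZ(l_x,kS_x)$. It has dimension $\le d$ and has the generic point $x$. Every chain of specializations lies in one fiber, so $\cd T\le d$ by (T1). On an irreducible space a constant sheaf is flasque and has the given group as global sections. So (T3) gives $\mathcal G=Rq_{T*}q_T^*\mathcal G$ for every sheaf $\mathcal G$ on $B$. Hence $\cd B\le\cd T\le d$.
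\end{proof}

\section{The sheaf \texorpdfstring{$\D^a_{\hat\solid}(\ri_X^+)$}{D(O+)}}\label{sec:sheaf}

\cref{thm:cech} gives \v Cech descent for the categories. We now prove hyperdescent for their individual objects. The two statements together imply \cref{thm:intro} formally.

\subsection{Hyperdescent for modules}

\begin{definition}
For $M\in\D(X)$ define a presheaf $\widetilde M$ on $\Aff_{/X}$ by $\widetilde M(W):=g_*g^*M$, where $g\colon W\to X$ is the structure map. We call $M$ \emph{sheafy} if $\mm\otimes\widetilde M$ is a hypercomplete $v$-sheaf with values in $\D^a(X)$.
\end{definition}

Sheafiness is stable under limits. It is also stable under pullback, because pushforwards are conservative and preserve limits.

We will twice use that every $M\in\D_{\le0}(X)$ is a filtered colimit of bounded complete objects of $\D_{\le0}(X)$. To see this, write $M$ as a filtered colimit of compact objects and apply $\tau_{\le0}$.

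\begin{lemma}\label{lem:tor}
Let $X$ be totally disconnected and let $f\colon Y\to X$ be any map. Then $f^*$ sends $\D_{\le0}(X)$ to $\D_{\le2}(Y)$.
\end{lemma}
\begin{proof}
It suffices to treat bounded complete $M\in\D_{\le0}(X)$. Then $f^*M$ is complete by \cref{lem:complete}, and $\rho^*M\in\D_{\le1}$. So it suffices to show that pullback along $h\colon R_X/\pi\to R_Y/\pi$ sends $\D_{\solid,\le0}$ to $\D_{\solid,\le1}$.

This can be checked on stalks over the profinite set $\pi_0(X)$. By (S2) and (S3), forming the stalk of $h_*h^*$ amounts to replacing $X$ by a connected component and $Y$ by its preimage. So we may assume that $V:=R_X$ is a valuation ring. Put $R:=V/\pi$.

Every nonzero element of $V$ divides a power of $\pi$, so $R_Y$ is torsion free over $V$. Its finitely generated $V$-subalgebras $S$ are therefore flat, and hence finitely presented \cite[Tag 053E]{Stacks}. As $\Lambda_{IJ}$ commutes with filtered colimits, we may replace $h$ by $R\to S/\pi$. Write $S=V\otimes_{V_0}S_0$ for a flat map $V_0\to S_0$ of finitely generated rings \cite[Tag 02JO]{Stacks}. The flat $V_0$-module $S_0$ is countably presented, so it is a sequential colimit of finite free modules. This gives a resolution
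\[
0\to\bigoplus_\N V_0\to\bigoplus_\N V_0\to S_0\to0,
\]
which stays exact after any base change. Tensor it with the finitely generated $V_0$-subalgebras of $R$, apply $\prod_I\bigoplus_J$, and pass to the colimit. We obtain exact sequences
\[
0\to\Lambda_{I,J\times\N}(R)\to\Lambda_{I,J\times\N}(R)\to\Lambda_{IJ}(S/\pi)\to0,
\]
functorial in $P_I(R)$. Extending by colimits gives
\[
(h_*h^*N)(J)=\cofib\bigl(N(J\times\N)\to N(J\times\N)\bigr)
\]
for all $N\in\D_\solid(R)$, and the bound follows.
\end{proof}

\begin{proposition}\label{prop:sheafy-td}
If $X$ is totally disconnected, every $M\in\D(X)$ is sheafy.
\end{proposition}
\begin{proof}
Pullbacks are right $t$-exact, so $\widetilde M=\varprojlim_n\widetilde{\tau_{\le n}M}$. We may thus assume $M\in\D_{\le0}(X)$. By \cref{lem:tor}, $\widetilde M$ takes values in $\D_{\le2}(X)$. Truncated sheaves are hypercomplete, and $\widetilde M$ sends finite disjoint unions to products. So it suffices to show that for every $v$-cover $W'\to W$ over $X$, with \v Cech nerve $W'_\bullet$, the object
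\[
E(M,W'):=\fib\bigl(\widetilde M(W)\to\Tot\widetilde M(W'_\bullet)\bigr)\in\D(X)
\]
is almost zero.

Totalizations commute with filtered colimits in $\D_{\le n}(X)$ for each $n$. Hence we may assume that $M$ is bounded and complete. Then $E(M,W')$ is complete by \cref{lem:complete}, so we may work modulo $\pi$. By \cref{thm:cech}(i) we have $W'=\varprojlim W'_i$ with each $W'_i\to W$ of finite index. Each $E(M,W'_i)$ is almost zero, by \cref{prop:descent} applied to a constant system. Finally, \cref{lem:limits} and the same commutation of totalizations with filtered colimits give $E(M,W')/\pi=\varinjlim_iE(M,W'_i)/\pi$.
\end{proof}

\begin{corollary}\label{cor:sheafy}
If $X$ is topologically bounded, every $M\in\D^a(X)$ is sheafy.
\end{corollary}
\begin{proof}
Choose a $v$-cover $Y\to X$ with $Y$ totally disconnected \cite[Lemma 7.13]{Sch}, and let $Y_\bullet$ be its \v Cech nerve. For $W\to X$, apply \cref{thm:cech}(ii) to the object $\widetilde M(W)\in\D^a(X)$. Together with \cref{prop:bc} this gives
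\[
\widetilde M(W)=\Tot\widetilde M(W\times_XY_\bullet)\qquad\text{in }\D^a(X).
\]
Each $W\times_XY_n$ lives over $Y$, and hypercovers are stable under base change. So each $W\mapsto\widetilde M(W\times_XY_n)$ is a hypercomplete sheaf, by \cref{prop:sheafy-td} for the pullback of $M$ to $Y$. Their limit $\widetilde M$ is then one as well.
\end{proof}

\subsection{Main theorem}

Call a full subcategory of a site a \emph{basis} if its objects cover every object. By \cite[Theorem A.6]{Aoki}, restriction to a basis is an equivalence on hypercomplete sheaves, with inverse given by right Kan extension. This applies to sheaves of $\infty$-categories by viewing them as complete Segal objects.

By \cref{prop:cd} every space in $\mathcal B$ is topologically bounded. So the following result contains \cref{thm:intro}.

\begin{theorem}\label{thm:main}
There is a hypercomplete $v$-sheaf of $\infty$-categories $X\mapsto\D^a_{\hat\solid}(\ri_X^+)$ on $\Perfd$ with equivalences
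\[
\D^a_{\hat\solid}(A^+)\cong\D^a_{\hat\solid}(\ri_X^+),
\]
functorial in the topologically bounded spaces $X=\Spa(A,A^+)$. It is uniquely determined by its restriction to $\mathcal B$.
\end{theorem}
\begin{proof}
The category $\mathcal B$ contains the totally disconnected spaces, so it is a basis of $\Perfd$. This gives uniqueness. As $\Aff$ is also a basis, it suffices to construct the sheaf on $\Aff$.

Let $F(X)\subseteq\D^a(X)$ be the full subcategory of sheafy objects. This defines a presheaf $F$ on $\Aff$ that sends finite disjoint unions to products. Let $\eta\colon F\to\overline F$ be its hypersheafification, formed in a larger universe. For $M,N\in F(X)$, the presheaf of mapping spaces
\[
(g\colon W\to X)\mapsto\mathrm{Map}(g^*M,g^*N)=\mathrm{Map}(M,\widetilde N(W))
\]
is already a hypercomplete sheaf. Since hypersheafification is left exact, $\eta$ is fully faithful on every $X$.

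Now let $X$ be topologically bounded, so that $F(X)=\D^a(X)$ by \cref{cor:sheafy}. Let $N\in\overline F(X)$. Like every section of a hypersheafification, $N$ comes from $F$ locally. So there is a $v$-cover $Y\to X$ in $\Aff$ such that $N|_Y$ lies in the essential image of $F(Y)$. Let $Y_\bullet$ be its \v Cech nerve. By full faithfulness of $\eta$, the image of $N$ in $\varprojlim_\Delta\overline F(Y_\bullet)=\overline F(X)$ comes from an object of
\[
\varprojlim_\Delta F(Y_\bullet)\subseteq\varprojlim_\Delta\D^a(Y_\bullet)=\D^a(X)=F(X),
\]
where the first equality is \cref{thm:cech}(ii). Hence $\eta\colon\D^a(X)\to\overline F(X)$ is an equivalence, and $\D^a_{\hat\solid}(\ri_X^+):=\overline F(X)$ is the required sheaf.
\end{proof}

\end{document}
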